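\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\Sol}{\mathcal S}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dat}{\mathsf d}
\allowdisplaybreaks

\title[Doubly-nonlinear evolution without compactness]
{Doubly-nonlinear evolution equations in Musielak-Orlicz spaces
without compactness or doubling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

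\begin{abstract}
We study the equation $\alpha(x,u_t)+B(u)\ni f$, where $B$ is the
subdifferential of a convex energy. Akagi and Schimperna obtained strong
solutions when the potential of $\alpha$ and its conjugate satisfy the
$\Delta_2$-condition and the energy has compact sublevels in the associated
Musielak-Orlicz space. We prove that no compactness is needed if the energy is
submodular, as are the energies of the usual local and nonlocal diffusion
operators. Moreover, $\alpha$ may be any measurable family of everywhere defined
and surjective maximal monotone graphs through the origin, over a domain of
finite or infinite measure. When $\Delta_2$ fails, the energy has to satisfy a
truncation condition modelled on nonlinear Dirichlet forms. The theorem for
energies with compact sublevels is extended to the same class of graphs.
Counterexamples show that, without doubling, the additional conditions on the
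energy and on $f$ cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Doubly-nonlinear evolution equations} of the form
\begin{equation}\label{dne}
A(u_t)+B(u)\ni f,\qquad u(0)=u_0,
\end{equation}
describe processes in which a nonlinear friction $A(u_t)$ balances an external
force $f$ and the derivative $B=\partial\E$ of an energy. Their existence theory
began with Barbu~\cite{B75} and Arai~\cite{Arai}, who assumed a monotonicity
relation between $A$ and $B$ and some regularity of $f$ in time. Colli and
Visintin~\cite{CV} and Colli~\cite{Colli} replaced these hypotheses by a power
growth condition on $A$. Akagi and Schimperna went on to variable
exponents~\cite{AS14} and then, in~\cite{AS}, to the equation
\begin{equation}\label{eqn}
\alpha(x,u_t)+B(u)\ni f\quad\text{in }Q=\Omega\times(0,T),
\end{equation}
where $\Omega$ has finite measure and $\alpha(x,\cdot)$ is the derivative of an
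even, strictly convex function $\ph(x,\cdot)$. The main theorem of~\cite{AS}
gives a strong solution, together with the energy identity, for every
$u_0\in D(\E)$ and $f\in L^{\ph^*}(Q)$. It has two principal hypotheses:
\begin{itemize}
\item[(I)] both $\ph$ and its conjugate $\ph^*$ satisfy the
$\Delta_2$-condition;
\item[(II)] bounded parts of the sublevels of the convex functional $\E$ are
relatively compact in the Musielak-Orlicz space $L^\ph(\Omega)$.
\end{itemize}

More general dissipations have been considered elsewhere. Mielke, Rossi and
Savar\'e~\cite{MRS} treat superlinear potentials and nonconvex energies in
reflexive spaces, and Pinzi, Riva and Savar\'e~\cite{PRS} have recently given a
direct variational construction in that setting. The work closest to ours with
regard to (I) is the thesis of Ruf~\cite{Ruf}. It covers non-reflexive spaces
and potentials without $\Delta_2$, which may even be infinite or depend on time
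and state. For equations of Allen-Cahn-Gurtin type it also uses locality to
weaken the compactness that is required. In these theories the limit of $B(u)$
along approximate solutions is identified by compactness in a topology in which
the graph of $B$ is closed. When $A$ and $B$ are both nonlinear, the usual
substitute for compactness is unavailable, because the difference of two
solutions satisfies no Hilbertian contraction estimate.

Our main purpose is to show that (II) can be replaced by an order property. The
energy is called \emph{submodular} if
\begin{equation}\label{submod}
\E(u\wedge w)+\E(u\vee w)\le\E(u)+\E(w)\quad\text{for all }u,w.
\end{equation}
The following is a special case of Theorem~\ref{T:main}.
\begin{quote}
\emph{Let $1<p<\infty$ and let $\E:L^p(\Omega)\to[0,\infty]$ be convex, lower
semicontinuous and submodular. Then $|u_t|^{p-2}u_t+\partial\E(u)\ni f$ has a
strong solution for all $u_0\in D(\E)$ and $f\in L^{p'}(Q)$.}
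\end{quote}
To our knowledge this is already new for $p\ne2$. The energies in all the
applications of~\cite{AS} are submodular. So are those of diffusions on
unbounded domains, and those of nonlocal operators of order zero, whose
sublevels are not even compact in measure.

We remove (I) at the same time. We only ask that $\ph(x,\cdot)\ge0$ be finite,
convex, superlinear and zero at the origin. No symmetry, smoothness, strict
convexity or integrability in $x$ is assumed. For instance, one may take
\[
\alpha(x,r)=\sinh r,\qquad \operatorname{arsinh}r,\qquad
\operatorname{sign}r+(r^+)^{p(x)-1}-(r^-)^{q(x)-1},
\]
with arbitrary measurable $p,q:\Omega\to(1,\infty)$. In this generality one
condition on $\E$ and one on $f$ must be added, both of them automatic
under (I). Theorem~\ref{T:sharp} shows that they cannot be omitted for
\emph{any} even $\ph=\ph(r)$ which violates the corresponding half of (I) at
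infinity. We do not discuss uniqueness, time-dependent potentials, or energies
that have neither compact sublevels nor property~\eqref{submod}.

The central argument runs as follows. Suppose first that $\alpha$ is
bi-Lipschitz and that $u$ is confined between two constants. We consider all
solutions of the implicit Euler scheme with a small step and with a small error
in the forcing term. Their velocities turn out to be equicontinuous in time, in
the mean square sense. Hence any two of them can be transferred to a common
coarser grid, where the comparison principle gives a third approximate solution
lying above both. It follows that a sequence of approximate solutions which
asymptotically maximizes $\iint_Qu$ is a Cauchy sequence in $L^1(Q)$. Its limit
is a solution and depends monotonically on the data. The general case is then
reached by monotone limits.

Several ingredients are borrowed. We identify $\alpha(x,u_t)$ by De Giorgi's
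energy-dissipation principle, as in~\cite{AGS,MRS}. The link between
submodularity and comparison is classical (see~\cite{Bar,CG}). For
\eqref{dne} it was used by Melchionna~\cite{Mel}, under a compact embedding, to
produce ordered pairs of solutions. Existence proofs based on order are known
for ordinary differential equations in Banach spaces (see~\cite{Lem}). Testing
with truncated differences goes back at least to~\cite{BC,BM}, and
approximations that are monotone in two parameters appear in~\cite{AW}.

Section~\ref{S:prel} introduces the function spaces, and Section~\ref{S:main}
states the main result. Section~\ref{S:red} reduces it to a normalized setting.
Section~\ref{S:chain} contains a chain-rule inequality and the tools for passing
to the limit, and Section~\ref{S:disc} the discrete scheme. The central argument
is carried out in Section~\ref{S:order}, and the proof is completed in
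Section~\ref{S:proof}. Counterexamples and applications occupy
Sections~\ref{S:sharp} and~\ref{S:appl}.

\smallskip
\noindent{\bf Notation.}
$(\Omega,\mu)$ is a $\sigma$-finite measure space with $L^1(\Omega)$ separable,
for example any open subset of $\R^N$. We fix $T\in(0,\infty)$ and put
$Q_t=\Omega\times(0,t)$, $Q=Q_T$. Measures are usually omitted from integrals,
and $\ph(v)$ stands for $\ph(\cdot,v)$. We write $L^0$ for the real measurable
functions and $\chi_A$ for the characteristic function of $A$. A function $z$
lies \emph{between} $u$ and $w$ if $u\wedge w\le z\le u\vee w$. Uniform
integrability includes boundedness in $L^1$.

\section{Preliminaries}\label{S:prel}

\begin{df}[Potential]
A \emph{potential} is a function $\ph:\Omega\times\R\to[0,\infty)$, measurable
in $x$, such that for a.e.\ $x$ the function $\ph(x,\cdot)$ is convex,
$\ph(x,0)=0$, and $\ph(x,r)/|r|\to\infty$ as $|r|\to\infty$.
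\end{df}

The conjugate $\ph^*(x,s)=\sup_r(rs-\ph(x,r))$ is again a potential. We write
$\partial\ph(x,r)=[\alpha_-(x,r),\alpha_+(x,r)]$ and recall Young's inequality:
\begin{equation}\label{young}
rs\le\ph(x,r)+\ph^*(x,s),\quad
\text{with equality if and only if }s\in\partial\ph(x,r).
\end{equation}
Put $\varrho(u)=\io\ph(u)$ and
\begin{align*}
V&=\{u\in L^0(\Omega):\varrho(u/c)<\infty\text{ for some }c>0\},\\
Y&=\{u\in L^0(\Omega):\varrho(cu)<\infty\text{ for all }c\in\R\}.
\end{align*}
We give $Y$ the Luxemburg norm of $\hat\ph(x,r)=\ph(x,r)+\ph(x,-r)$, that is,
$\|u\|_Y=\inf\{c>0:\io\hat\ph(u/c)\le1\}$. If $\ph$ is even, then
$V=L^\ph(\Omega)$ and $Y=E^\ph(\Omega)$ in the notation of~\cite{AS,DHHR}, and
the two spaces coincide under the $\Delta_2$-condition. In general $V$ is only a
convex cone. A set $S\subset V$ is \emph{$\ph$-bounded} if
$\sup_{u\in S}\varrho(u/c)<\infty$ for some $c>0$. By Jensen's inequality,
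\begin{equation}\label{jensen}
\varrho\Big(\frac1T\int_0^tv(s)\dd s\Big)\le\frac1T\iint_Q\ph(v)
\quad\text{for }0\le t\le T.
\end{equation}

\begin{lem}\label{L:spaces}
Let $\ph$ be a potential.
\begin{enumerate}
\item[(i)] Sums and convex hulls of $\ph$-bounded sets are $\ph$-bounded. So is
the set of functions lying between two elements of a $\ph$-bounded set.
\item[(ii)] $Y$ is a Banach space on which $\varrho$ is continuous. If
$|z_j|\le|y|$ with $y\in Y$ and $z_j\to z$ a.e., then $z_j,z\in Y$ and
$z_j\to z$ in $Y$. Moreover,
\begin{equation}\label{holder}
\io|\xi z|\le\Big(1+\io\ph^*(\xi)\Big)\|z\|_Y
\quad\text{if }z\in Y,\ \ph^*(\xi)\in L^1(\Omega).
\end{equation}
\item[(iii)] $Y$ contains a strictly positive function and is separable.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from convexity. The space $Y=E^{\hat\ph}(\Omega)$ is a closed
subspace of the Banach space $L^{\hat\ph}(\Omega)$ (see~\cite[Chapter~2]{DHHR}).
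On $Y$ the functional $\varrho$ is convex, finite and bounded on the unit ball,
hence continuous. The convergence statement follows from Lebesgue's theorem
applied to $\hat\ph(c(z_j-z))$ for each $c$. Inequality \eqref{holder} follows
from $|\xi z|/c\le\ph^*(\xi)+\hat\ph(z/c)$.

For (iii), let $\Omega_i\uparrow\Omega$ have finite measure. Choose $M_{i,k}$
such that $\{x\in\Omega_i:\hat\ph(x,k)>M_{i,k}\}$ has measure at most
$2^{-i-k}$. The sets
$A_i=\{x\in\Omega_i:\hat\ph(x,k)\le M_{i,k}\text{ for all }k\in\N\}$ cover
almost all of $\Omega$, and $\chi_{A_i}\in Y$. Thus
$b=\sum_i2^{-i}\chi_{A_i}/(1+\|\chi_{A_i}\|_Y)\in Y$ is strictly positive. Each
set $\{z:|z|\le kb\}$ is separable for local convergence in measure, hence in
$Y$ by (ii). By (ii) again, the union of these sets is dense.
\end{proof}

We call $\ph$ \emph{normalized} if $\mu(\Omega)<\infty$ and
$\ph(\cdot,r),\ph^*(\cdot,r)\in L^1(\Omega)$ for all $r\in\R$. In that case
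$L^\infty(\Omega)\subset Y\subset V\subset L^1(\Omega)$, and $Y$ embeds
continuously into $L^1(\Omega)$. Furthermore, \eqref{young} gives
\begin{equation}\label{ui}
k\int_A|v|\le\io\ph(v)+\int_A\big(\ph^*(k)+\ph^*(-k)\big)
\end{equation}
for all $k>0$ and measurable $A$. Hence $\ph$-bounded sets are uniformly
integrable, and so relatively weakly compact in $L^1$ by the Dunford-Pettis
theorem. The same holds on $Q$, and with $\ph$ and $\ph^*$ interchanged.

\section{Assumptions and main result}\label{S:main}

\subsection{Assumptions on $\alpha$ and $B$}

\begin{assu}[Hypothesis on $\alpha$]\label{A:alpha}
$\alpha=\partial\ph$ for a potential $\ph$.
\end{assu}

Given a measurable $\kappa:\Omega\to(0,\infty]$, we define the truncations
\[
\Pi_kz=(z\wedge k\kappa)\vee(-k\kappa),\qquad k\in\N.
\]
If $\kappa\equiv\infty$, then $\Pi_k$ is the identity.

\begin{assu}[Hypotheses on $\E$]\label{A:E}
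The functional $\E:L^0(\Omega)\to[0,\infty]$, with domain
$D(\E)=\{\E<\infty\}$, satisfies (a) and at least one of (b) and (c).
\begin{enumerate}
\item[(a)] $\E$ is convex, $\emptyset\ne D(\E)\subset V$, and
$\E(u)\le\liminf_j\E(u_j)$ whenever $(u_j)$ is $\ph$-bounded and $u_j\to u$ a.e.
\item[(b)] (\emph{Compactness}) $D(\E)\subset Y$, and every $\ph$-bounded set on
which $\E$ is bounded is relatively compact in $Y$.
\item[(c)] (\emph{Order}) $\E$ is submodular, and there is $\kappa$ such that,
for all $u,w\in D(\E)$ and $k\in\N$, the function $z=\Pi_k(w-u)$ satisfies
\begin{equation}\label{trunc}
z\in Y\qquad\text{and}\qquad\E(u+z)+\E(w-z)\le\E(u)+\E(w).
\end{equation}
\end{enumerate}
\end{assu}

For $u\in D(\E)$ and $\eta\in L^0(\Omega)$ we write $\eta\in B(u)$ if
\begin{equation}\label{subd}
\E(u+z)\ge\E(u)+\io\eta z
\end{equation}
for every $z\in L^0(\Omega)$ with $(\eta z)^-\in L^1(\Omega)$.

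\begin{rem}\label{R:trunc}
(i) If $D(\E)\subset Y$, then \eqref{trunc} holds with $\kappa\equiv\infty$. We
always make this choice in case (b). In particular, if $\ph$ is even and
satisfies $\Delta_2$, then (c) just says that $\E$ is submodular.

(ii) If $\ph$ is even and both $\ph$ and $\ph^*$ satisfy $\Delta_2$, then $V$ is
reflexive. In that case (a) says that $\E$ is proper, convex and lower
semicontinuous on $V$, and for $\eta\in V^*$ relation \eqref{subd} defines the
usual subdifferential.

(iii) For $\kappa\equiv1$, the inequalities in \eqref{submod} and \eqref{trunc}
are the contraction properties of \emph{nonlinear Dirichlet forms}
(see~\cite{Bar,BC,CG}). The condition $z\in Y$ is then automatic if
$\ph(\cdot,r)\in L^1(\Omega)$ for all $r$, whatever the growth of $\ph$.
\end{rem}

\subsection{Main result}

\begin{df}[Strong solution]\label{D:sol}
Let $u_0\in D(\E)$ and $\ph^*(\pm f)\in L^1(Q)$. A \emph{strong solution} of
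\eqref{eqn} with initial value $u_0$ is a pair $(u,\xi)$ of measurable functions
on $Q$ such that
\begin{enumerate}
\item[(i)] $u(t)=u_0+\int_0^tu_t(s)\dd s$, where $\ph(u_t)\in L^1(Q)$;
\item[(ii)] $\ph^*(\xi)\in L^1(Q)$ and $\xi\in\alpha(\cdot,u_t)$ a.e.\ in $Q$;
\item[(iii)] $f(t)-\xi(t)\in B(u(t))$ for a.e.\ $t\in(0,T)$;
\item[(iv)] for every $t\in[0,T]$,
\begin{equation}\label{energy}
\E(u(t))+\iint_{Q_t}\xi u_t=\E(u_0)+\iint_{Q_t}fu_t.
\end{equation}
\end{enumerate}
\end{df}

By \eqref{young}, $\xi u_t$ and $fu_t$ are integrable. Thus \eqref{energy}
implies that $t\mapsto\E(u(t))$ is absolutely continuous.

\begin{thm}\label{T:main}
Let Assumptions~{\rm\ref{A:alpha}} and~{\rm\ref{A:E}} hold. Let $u_0\in D(\E)$,
and let $f\in L^0(Q)$ satisfy
\begin{equation}\label{hpf}
\ph^*(\pm\lambda f)\in L^1(Q)\quad\text{for some }\lambda>1.
\end{equation}
Then \eqref{eqn} has a strong solution with initial value $u_0$. In case
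{\rm(c)}, for fixed $u_0$, solutions $u[f]$ can be selected in such a way that
$f\le f'$ implies $u[f]\le u[f']$.
\end{thm}

\begin{rem}
The hypotheses of the main theorem of~\cite{AS} imply those of case (b). Indeed,
there $V=Y$, the modular $\varrho$ is bounded on $\ph$-bounded sets, and the
sublevels of $\E+\varrho$ are relatively compact in $V$. This gives (b) and,
with the lower semicontinuity of $\E$ on $V$, also (a). Since $\ph^*$ satisfies
$\Delta_2$, \eqref{hpf} is equivalent to $f\in L^{\ph^*}(Q)$.
\end{rem}

\section{Some lemmas on the energy}\label{S:red}

By Remark~\ref{R:trunc}, condition \eqref{trunc} is available in both cases
(b) and (c).

\begin{lem}[Removing the truncation]\label{L:trunc}
Let $u,w\in D(\E)$ and $z_k=\Pi_k(w-u)$. Then
\[
\liminf_{k\to\infty}\E(w-z_k)\ge\E(u),\qquad
\limsup_{k\to\infty}\E(u+z_k)\le\E(w).
\]
If $(\eta(w-u))^-\in L^1(\Omega)$, then $\io\eta z_k\to\io\eta(w-u)$.
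Consequently, $\eta\in B(u)$ as soon as $\eta z\in L^1(\Omega)$ and \eqref{subd}
hold for all $z\in Y$.
\end{lem}

\begin{proof}
The functions $w-z_k$ lie between $u$ and $w$ and tend to $u$ a.e., so (a) gives
the first inequality. The second follows from the first and \eqref{trunc}. The
functions $(\eta z_k)^\pm$ increase to $(\eta(w-u))^\pm$, which gives the
convergence of the integrals. For the last assertion, use \eqref{subd} with
$z=z_k$ and let $k\to\infty$.
\end{proof}

\begin{lem}[Normalization]\label{L:norm}
It is enough to prove Theorem~{\rm\ref{T:main}} under the following additional
condition.
\begin{enumerate}
\item[(N)] $\ph$ is normalized, $u_0=0$, and there is a sequence $(w_i)$ in
$D(\E)\cap L^\infty(\Omega)$ such that the pairs $(w_i,\E(w_i))$ are dense in
the subset $\{(w,\E(w)):w\in D(\E)\cap Y\}$ of $Y\times\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Y$ is separable, the set
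$\{(y,\E(u_0+y)):y\in Y,\ u_0+y\in D(\E)\}$ has a dense sequence, with first
components $y_i$. By Lemma~\ref{L:spaces}, applied to $\ph$ and to $\ph^*$,
there are strictly positive functions $b_0\in Y$ and $b_*$ with
$\ph^*(cb_*)\in L^1(\Omega)$ for all $c\in\R$. Put
\[
b=b_0+\sum_i\frac{2^{-i}|y_i|}{1+\|y_i\|_Y}\in Y,\qquad
\tilde\mu=bb_*\mu,\qquad\tilde\ph(x,r)=\frac{\ph(x,b(x)r)}{b(x)b_*(x)}.
\]
Then $\tilde\ph^*(s)=\ph^*(b_*s)/(bb_*)$, and $\tilde\mu$ is finite by
\eqref{young}. Hence $\tilde\ph$ is normalized with respect to $\tilde\mu$. Its
modular is $z\mapsto\varrho(bz)$, so multiplication by $b$ identifies the new
sets $V$, $Y$ and the new bounded sets with the old ones.

Let $\tilde\E(z)=\E(u_0+bz)$ if $bz\in V$, and $\tilde\E(z)=\infty$ otherwise.
By Lemma~\ref{L:spaces}(i) and Fatou's lemma, $\tilde\E$ satisfies (a). It
inherits (b) or (c), with $\tilde\kappa=\kappa/b$, and (N) holds with
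$w_i=y_i/b$. The function $\tilde f=f/b_*$ satisfies \eqref{hpf} for
$\tilde\ph$ and $\tilde\mu$.

Let $(\tilde u,\tilde\xi)$ solve the new problem. Then $u=u_0+b\tilde u$ and
$\xi=b_*\tilde\xi$ satisfy (i), (ii) and (iv) of Definition~\ref{D:sol}. As
$V+Y\subset V$, for a.e.\ $t$ inequality \eqref{subd} holds at $u(t)$ with
$\eta=f(t)-\xi(t)$ and all $z\in Y$. Thus (iii) follows from \eqref{holder} and
Lemma~\ref{L:trunc}. The change of variables preserves order and does not depend
on $f$.
\end{proof}

\emph{We assume {\rm(N)} until the end of Section~{\rm\ref{S:proof}}.} By
Mazur's lemma and Lemma~\ref{L:spaces}(i), condition (a) now implies
\begin{equation}\label{wlsc}
\E(u)\le\liminf_j\E(u_j)\quad
\text{if $(u_j)$ is $\ph$-bounded and $u_j\rightharpoonup u$ in $L^1(\Omega)$}.
\end{equation}
In particular, $\E$ is measurable along piecewise continuous curves in
$L^1(\Omega)$ with $\ph$-bounded range. These are the only curves along which we
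integrate it.

For $p,q\in(0,\infty]$ we set
\[
\E_{p,q}(u)=\begin{cases}\E(u)&\text{if }-q\le u\le p\text{ a.e.},\\
\infty&\text{otherwise},\end{cases}
\]
and we define $B_{p,q}$ by \eqref{subd} with $\E_{p,q}$ in place of $\E$.

\begin{rem}\label{R:obst}
Sections~\ref{S:chain} and~\ref{S:disc} use only (a), \eqref{trunc} and (N). If
$p,q<\infty$, then $D(\E_{p,q})$ is bounded in $L^\infty(\Omega)$. Hence
$\E_{p,q}$ has these three properties, with $\kappa\equiv\infty$, relative to
\emph{every} normalized potential. On $D(\E_{p,q})$, convergence in
$L^1(\Omega)$ implies convergence in the corresponding space $Y$.
\end{rem}

\section{Chain-rule inequality and passage to the limit}\label{S:chain}

In this section $f$ satisfies \eqref{hpf}. Only one half of the chain rule is
needed, and it follows from Jensen's inequality.

\begin{lem}[Chain-rule inequality]\label{L:chain}
Let $\ph(v),\ph^*(\xi)\in L^1(Q)$, and put $u(t)=\int_0^tv$ and $\eta=f-\xi$.
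Suppose that $\E(u(\cdot))$ is bounded on $[0,T]$ and that $\eta(t)\in B(u(t))$
for a.e.\ $t$. Then $\eta v\in L^1(Q)$ and
\begin{equation}\label{chain}
\iint_{Q_t}\eta v\le\E(u(t))-\E(0)\quad\text{for all }t\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
Fix $t>0$ and let $\tilde v$ equal $v$ on $Q_t$ and $0$ elsewhere. For $0<h<t$
put $v^h(s)=h^{-1}\int_s^{s+h}\tilde v$. Then
$u(s)+hv^h(s)=u((s+h)\wedge t)$ for $0<s<t$. Young's and Jensen's inequalities
give
\[
(\eta v^h)^-(s)\le G_h(s):=\ph^*(\xi(s))+\ph^*(-f(s))
+\frac2h\int_s^{s+h}\ph(\tilde v),
\]
and $G_h$ converges in $L^1(Q_t)$ as $h\to0$. In particular, $z=hv^h(s)$ is
admissible in \eqref{subd} for a.e.\ $s$. Integrating in $s$, we find
\[
\iint_{Q_t}\eta v^h\le\E(u(t))-\frac1h\int_0^h\E(u(s))\dd s.
\]
Along a sequence $h\to0$ we have $v^h\to v$ a.e.\ in $Q_t$. Moreover,
$\liminf_{s\to0}\E(u(s))\ge\E(0)$ by \eqref{jensen} and \eqref{wlsc}. Fatou's
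lemma, applied to $\eta v^h+G_h\ge0$, gives both assertions.
\end{proof}

Now consider potentials $\ph_j$ and functions $f_j,v_j,\xi_j\in L^1(Q)$. We put
$u_j(t)=\int_0^tv_j$ and $\eta_j=f_j-\xi_j$, and we assume the following.
\begin{enumerate}
\item[(H1)] Either $\ph_j=\ph$ for all $j$, or $D(\E)$ is bounded in
$L^\infty(\Omega)$ and
\[
\ph_j(x,r)\le\ph(x,r)+r^2/j,\qquad\ph_j^*(x,r)\le\ph^*(x,r)+r^2/j.
\]
\item[(H2)] $f_j\to f$ in $L^1(Q)$, and $(\ph_j^*(\lambda f_j))$ is uniformly
integrable on $Q$.
\item[(H3)] $\xi_j\in\partial\ph_j(v_j)$ a.e., $\xi_jv_j,f_jv_j\in L^1(Q)$, and
\[
\E(u_j(t))+\iint_{Q_t}\xi_jv_j\le\E(0)+\iint_{Q_t}f_jv_j
\quad\text{for all }t\in[0,T].
\]
\end{enumerate}
Since $\xi_jv_j=\ph_j(v_j)+\ph_j^*(\xi_j)$ and
$\lambda f_jv_j\le\ph_j(v_j)+\ph_j^*(\lambda f_j)$, we obtain
\begin{equation}\label{apriori}
\E(u_j(t))+\iint_{Q_t}\Big(\frac{\lambda-1}\lambda\ph_j(v_j)+\ph_j^*(\xi_j)\Big)
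\le\E(0)+\iint_Q\ph_j^*(\lambda f_j).
\end{equation}
By (H1) and \eqref{jensen}, the set $\{u_j(t):j\in\N,\ 0\le t\le T\}$ is
therefore $\ph$-bounded, and $\E$ is bounded on it. By (H1) and \eqref{ui},
$(v_j)$ and $(\xi_j)$ are uniformly integrable. Passing to a subsequence, we may
assume that $f_j\to f$ a.e.\ and
\begin{equation}\label{weak}
v_j\rightharpoonup v,\quad\xi_j\rightharpoonup\xi,\quad
\eta_j\rightharpoonup\eta:=f-\xi\qquad\text{in }L^1(Q).
\end{equation}
Then $u_j(t)\rightharpoonup u(t):=\int_0^tv$ in $L^1(\Omega)$ for every $t$.

\begin{prop}[Identification of $\alpha$]\label{P:limit}
Assume {\rm(H1)--(H3)} and \eqref{weak}. Then $\ph(v),\ph^*(\xi)\in L^1(Q)$ and
$\E(u(\cdot))$ is bounded. If $\eta(t)\in B(u(t))$ for a.e.\ $t$, then $(u,\xi)$
is a strong solution.
\end{prop}

\begin{proof}
Let $A\subset Q$ be measurable and $s\in L^\infty(Q)$. We have
$\ph_j(v_j)\ge sv_j-\ph^*(s)-s^2/j$, so
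$\liminf_j\iint_A\ph_j(v_j)\ge\iint_A(sv-\ph^*(s))$. For
$s=(\alpha_+(v)\wedge k)\vee(-k)$ the last integrand is nonnegative and
increases to $\ph(v)$ as $k\to\infty$. The same argument applies to the
conjugates. Hence
\begin{equation}\label{liminf}
\iint_A\ph(v)\le\liminf_j\iint_A\ph_j(v_j),\qquad
\iint_A\ph^*(\xi)\le\liminf_j\iint_A\ph_j^*(\xi_j).
\end{equation}
With \eqref{apriori} and \eqref{wlsc}, this proves the first assertion. In
particular $fv\in L^1(Q)$.

By Egorov's theorem there are sets $A\subset Q_t$, with $Q_t\setminus A$ of
arbitrarily small measure, on which $f$ is bounded and $f_j\to f$ uniformly. On
such a set $\iint_Af_jv_j\to\iint_Afv$. On $Q_t\setminus A$ we use the bound
$\ph_j(v_j)-f_jv_j\ge-\ph_j^*(\lambda f_j)$, whose right-hand side is uniformly
integrable. Together with \eqref{liminf} this gives
\[
\iint_{Q_t}(\ph(v)-fv)\le\liminf_j\iint_{Q_t}(\ph_j(v_j)-f_jv_j).
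\]
Thus (H3), \eqref{wlsc} and \eqref{liminf} imply
\begin{equation}\label{edi}
\E(u(t))+\iint_{Q_t}\big(\ph(v)+\ph^*(\xi)\big)\le\E(0)+\iint_{Q_t}fv
\quad\text{for all }t\in[0,T].
\end{equation}
If $\eta(t)\in B(u(t))$ a.e., we add \eqref{chain} to \eqref{edi} and obtain
$\iint_{Q_t}(\ph(v)+\ph^*(\xi)-\xi v)\le0$. By \eqref{young},
$\xi\in\alpha(v)$ a.e., and equality holds in \eqref{edi}. This is
\eqref{energy}.
\end{proof}

In the next statement $\bar u_j$ denotes either $u_j$ itself, or the step
function obtained by evaluating $u_j$ at the right endpoints of a partition of
$(0,T]$.

\begin{prop}[Identification of $B$]\label{P:ident}
Assume {\rm(H1)--(H3)} and \eqref{weak}. Let $p_j,q_j\in(0,\infty]$ tend to
$\infty$, and let $\eta_j(t)\in B_{p_j,q_j}(\bar u_j(t))$ for a.e.\ $t$. Suppose
that for all $i,k\in\N$ and a.e.\ $t$,
\begin{equation}\label{strong}
\Pi_k(w_i-\bar u_j(t))\to\Pi_k(w_i-u(t))\quad\text{in }Y\text{ as }j\to\infty.
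\end{equation}
Then $\eta(t)\in B(u(t))$ for a.e.\ $t$, so that $(u,\xi)$ is a strong solution.
Condition \eqref{strong} holds in particular if $\bar u_j(t)-u(t)\to0$ in $Y$
for a.e.\ $t$.
\end{prop}

\begin{proof}
Fix $w=w_i$ and $k$, and put $z_j=\Pi_k(w-\bar u_j)$ and $z=\Pi_k(w-u)$. The
function $\bar u_j+z_j$ lies between $\bar u_j$ and $w$, hence between $-q_j$
and $p_j$ for large $j$. By \eqref{subd} and \eqref{trunc}, for a.e.\ $t$,
\begin{equation}\label{approxineq}
\io\eta_jz_j\le\E(\bar u_j+z_j)-\E(\bar u_j)\le\E(w)-\E(w-z_j).
\end{equation}

Let $z^l=z\chi_{\{|z|\le l\}}$, so that $z^l(t)\to z(t)$ in $Y$ as
$l\to\infty$. By Egorov's theorem, almost all of $(0,T)$ is covered by countably
many sets on which this convergence and \eqref{strong} are uniform in $t$. Let
$I$ be a measurable subset of one of them. We claim that
\begin{equation}\label{prod}
\iint_{\Omega\times I}\eta_jz_j\to\iint_{\Omega\times I}\eta z.
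\end{equation}
If $D(\E)$ is bounded in $L^\infty(\Omega)$, then $z_j\to z$ boundedly and in
measure, and \eqref{prod} follows from \eqref{weak} and uniform integrability.
If $\ph_j=\ph$, we write
\[
\eta_jz_j-\eta z=\eta_j(z_j-z^l)+(\eta_j-\eta)z^l+\eta(z^l-z).
\]
For fixed $l$ the integral of the middle term tends to zero. By \eqref{holder},
applied to $f_j,\xi_j,f,\xi$, and by \eqref{apriori}, the integrals of the other
two terms are bounded by
\[
C\sup_{t\in I}\big(\|z_j(t)-z(t)\|_Y+\|z^l(t)-z(t)\|_Y\big),
\]
with $C$ independent of $j$ and $l$. This proves \eqref{prod}.

Integrate \eqref{approxineq} over $I$ and use \eqref{prod}, \eqref{wlsc} and
Fatou's lemma. Since $I$ is arbitrary, for a.e.\ $t$ we get
\begin{equation}\label{star}
\io\eta(t)\,\Pi_k(w-u(t))+\E\big(w-\Pi_k(w-u(t))\big)\le\E(w).
\end{equation}
Fix $t$ such that \eqref{star} holds for all $k$ and all $w=w_i$, and such that
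$\ph^*(f(t)),\ph^*(\xi(t))\in L^1(\Omega)$. The truncations are pointwise
$1$-Lipschitz. Hence (N), \eqref{holder} and \eqref{wlsc} extend \eqref{star} to
all $w\in D(\E)\cap Y$.

For a general $w\in D(\E)$ we have $\Pi_lw\in D(\E)\cap Y$ by \eqref{trunc},
because $0\in D(\E)$. Lemma~\ref{L:trunc} gives
$\limsup_l\E(\Pi_lw)\le\E(w)$. The function $\Pi_k(\Pi_lw-u(t))$ lies between
the two elements $\Pi_k(-u(t))$ and $\Pi_k(w-u(t))$ of $Y$, so it converges to
the latter in $Y$ as $l\to\infty$. Using (a), we obtain \eqref{star} for $w$.
Finally, letting $k\to\infty$ with the help of Lemma~\ref{L:trunc} gives
$\eta(t)\in B(u(t))$.

The last assertion follows from the Lipschitz property of $\Pi_k$.
\end{proof}

\section{Time discretization}\label{S:disc}

In this section we assume that $D(\E)\subset Y$.

\begin{lem}[One implicit step]\label{L:step}
Let $a\in D(\E)$, $\tau>0$ and $\ph^*(\pm2g)\in L^1(\Omega)$. Then there are
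$v\in Y$ and $\xi\in L^1(\Omega)$ such that $\xi\in\alpha(v)$ a.e.,
$\xi v\in L^1(\Omega)$ and $g-\xi\in B(a+\tau v)$.
\end{lem}

\begin{proof}
We minimize $\io(\ph(v)-gv)+\tau^{-1}\E(a+\tau v)$ over $Y$. Since
$\ph(v)-gv\ge\frac12\ph(v)-\frac12\ph^*(2g)$, the modular is bounded along a
minimizing sequence. By \eqref{ui} and Mazur's lemma we may assume that this
sequence converges a.e.\ to some $v$. By (a), $a+\tau v\in D(\E)$, so $v\in Y$.
By (a) and Fatou's lemma, $v$ is a minimizer.

As $\varrho$ is continuous on $Y$, the sum rule for subdifferentials gives a
subgradient $\ell\in Y^*$ of $\varrho$ at $v$ such that
\[
\E(a+\tau v+z)\ge\E(a+\tau v)+\io gz-\ell(z)\quad\text{for all }z\in Y.
\]
Let $z\in Y$. The functions $\alpha_\pm(v)z$ and the quotients
$(\ph(v+sz)-\ph(v))/s$, $0<s\le1$, lie between the integrable functions
$\ph(v)-\ph(v-z)$ and $\ph(v+z)-\ph(v)$. Therefore
\[
\ell(z)\le\io\max\{\alpha_-(v)z,\alpha_+(v)z\}.
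\]
Taking $z=\pm\chi_A$ gives
$\int_A\alpha_-(v)\le\ell(\chi_A)\le\int_A\alpha_+(v)$. Thus
$A\mapsto\ell(\chi_A)$ is a measure with a density $\xi\in\alpha(v)$. We have
$\xi z\in L^1(\Omega)$ for all $z\in Y$, and approximation by simple functions
dominated by $|z|$ shows that $\ell(z)=\io\xi z$. Since $D(\E)\subset Y$, the
lemma follows.
\end{proof}

Let $\tau=T/K$ with $K\in\N$. Let $g(t)=g^k$ on $((k-1)\tau,k\tau]$, where
$\ph^*(\pm2g^k)\in L^1(\Omega)$. Starting from $u^0=0$, Lemma~\ref{L:step}
produces
\[
u^k=u^{k-1}+\tau v^k,\qquad\xi^k\in\alpha(v^k),\qquad
\eta^k=g^k-\xi^k\in B(u^k)\qquad(1\le k\le K).
\]
We write $\bar u,v,\xi,\eta$ for the corresponding step functions, and we call
$u(t)=\int_0^tv$ a \emph{discrete solution with step $\tau$ and forcing $g$}.
By \eqref{subd}, $\E(u^k)-\E(u^{k-1})\le\tau\io\eta^kv^k$. Summing these
inequalities and using the convexity of $\E$ between the nodes, we get
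\begin{equation}\label{disc-en}
\E(u(t))-\E(0)\le\iint_{Q_t}\eta v\quad\text{for all }t\in[0,T].
\end{equation}
This is the inequality in (H3).

We denote by $P_\tau$ the operator that averages in time over each interval
$((k-1)\tau,k\tau]$. It is a positive contraction on $L^1(Q)$ and on $L^2(Q)$,
and it converges strongly to the identity as $\tau\to0$.

\section{Order in place of compactness}\label{S:order}

In this section $\E$ is submodular. A \emph{regular datum} is a quadruple
$\dat=(\beta,f,p,q)$ with the following properties: $f\in L^2(Q)$;
$0<p,q<\infty$; and $\beta:\Omega\times\R\to\R$ is measurable in $x$, satisfies
$\beta(x,0)=0$, and obeys
\[
L^{-1}\le\frac{\beta(x,r)-\beta(x,r')}{r-r'}\le L\qquad(r\ne r')
\]
for some $L\ge1$. The associated problem is
\begin{equation}\label{regular}
\beta(x,u_t)+B_{p,q}(u)\ni f,\qquad u(0)=0.
\end{equation}
The potential $\psi(x,r)=\int_0^r\beta(x,s)\dd s$ is normalized, and its space
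$Y$ is $L^2(\Omega)$. By Remark~\ref{R:obst}, Sections~\ref{S:chain}
and~\ref{S:disc} apply to $\psi$ and $\E_{p,q}$. We write $\dat\preceq\dat'$ if
\[
\beta\ge\beta',\qquad f\le f',\qquad p\le p',\qquad q\ge q'.
\]

\begin{thm}[Regular data]\label{T:regular}
To each regular datum $\dat$ one can assign a strong solution $U[\dat]$ of
\eqref{regular} in such a way that $\dat\preceq\dat'$ implies
$U[\dat]\le U[\dat']$.
\end{thm}

The proof is given after three lemmas.

\subsection{Comparison}

\begin{lem}\label{L:comp}
Let $\beta\ge\beta'$, $p\le p'$ and $q\ge q'$. Let $u$ and $u'$ be discrete
solutions for $(\beta,\E_{p,q})$ and $(\beta',\E_{p',q'})$, with the same step
and with forcing terms $g\le g'$. Then $u\le u'$.
\end{lem}

\begin{proof}
Assume $u^{k-1}\le u'^{\,k-1}$ and put $z=(u^k-u'^{\,k})^+$. Then
$u^k-z=u^k\wedge u'^{\,k}$ has values in $[-q,p]$, and
$u'^{\,k}+z=u^k\vee u'^{\,k}$ has values in $[-q',p']$. By \eqref{subd} and
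\eqref{submod},
\[
\io\eta^kz\ge\E(u^k)-\E(u^k\wedge u'^{\,k})
\ge\E(u^k\vee u'^{\,k})-\E(u'^{\,k})\ge\io\eta'^{\,k}z.
\]
On $\{z>0\}$ we have $v^k>v'^{\,k}$. Hence
$\beta(v^k)>\beta(v'^{\,k})\ge\beta'(v'^{\,k})$ and $\eta^k<\eta'^{\,k}$ there.
Thus $z=0$, and the claim follows by induction.
\end{proof}

\subsection{Change of grid}

Fix a regular datum $\dat$. We call the numbers $T2^{-n}$, $n\in\N$,
\emph{dyadic}. Functions on $Q$ are extended by zero to $\Omega\times\R$, except
for $\bar u$, which is extended by $0$ for $t\le0$ and by $u(T)$ for $t>T$. We
write $\|\cdot\|$ for the norm of $L^2(\Omega\times\R)$. All shifts are in time,
and
\[
\omega_f(h)=\sup_{|s|\le h}\|f(\cdot+s)-f\|\to0\quad\text{as }h\to0.
\]

For $0<\eps\le1$ let $\Sol_\eps=\Sol_\eps(\dat)$ be the set of discrete
solutions for $(\beta,\E_{p,q})$ which have a dyadic step $\sigma\le\eps$ and a
forcing $g$ with $\|g-f\|\le\eps$. These sets shrink as $\eps$ decreases. They
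are not empty, since one may take $g=P_\sigma f$ with $\sigma$ small. By
\eqref{disc-en}, $L^{-1}\|v\|^2\le\E(0)+\|g\|\|v\|$. So there is $M=M(\dat)$
such that every $u\in\Sol_1$ satisfies
\begin{equation}\label{M}
\|v\|\le M,\qquad\|u(t)-u(s)\|_{L^2(\Omega)}\le M|t-s|^{1/2}.
\end{equation}
Note also that
\begin{equation}\label{incr}
\bar u(t)-\bar u(t-\sigma)=\sigma v(t)\quad\text{for all }t\in\R.
\end{equation}

\begin{lem}[Equicontinuity of the velocities]\label{L:equi}
There is a function $\omega\ge0$, depending only on $\dat$ and with
$\omega(h)\to0$ as $h\to0$, with the following property. Let $h\ge\tau$ be
dyadic, let $\eps\le\min\{1,\tau\}$, and let $u\in\Sol_\eps$ have step $\sigma$.
Then, for $s\in\{0,\sigma,2\sigma,\dots,\tau\}$,
\begin{equation}\label{gamma}
\|v(\cdot-s)-v\|\le\gamma:=2\sqrt{2L(\omega(h)+2M\eps)}+\frac{2M\tau}h.
\end{equation}
\end{lem}

\begin{proof}
Let $l=h/\sigma$ and $\tilde v=l^{-1}\sum_{i=1}^lv(\cdot+i\sigma)$. The strong
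convexity of $\psi$ gives
\[
\frac1{2L}|\tilde v-v|^2\le\psi(\tilde v)-\psi(v)-\beta(v)(\tilde v-v)
\quad\text{in }\Omega\times\R.
\]
Since $\psi$ is convex and independent of $t$, the integral of
$\psi(\tilde v)-\psi(v)$ over $\Omega\times\R$ is nonpositive. The function
$\beta(v)$ equals $g-\eta$ in $Q$ and vanishes outside. Hence
\begin{equation}\label{three}
\frac1{2L}\|\tilde v-v\|^2\le\iint_Q\eta\tilde v-\iint_Q\eta v
+\iint_Qg(v-\tilde v).
\end{equation}

By \eqref{incr}, $\bar u(t)+h\tilde v(t)=\bar u(t+h)$. So \eqref{subd} yields
\[
\iint_Q\eta\tilde v\le\frac1h\int_0^T\big(\E(\bar u(t+h))-\E(\bar u(t))\big)\dd t
=\E(u(T))-\frac1h\int_0^h\E(\bar u(t))\dd t.
\]
We subtract \eqref{disc-en} at $t=T$. The term $\E(u(T))$ cancels, and
\eqref{M} shows that the first two terms on the right of \eqref{three} are
together at most
\[
\omega_0(h):=\E(0)-\inf\big\{\E_{p,q}(w):\|w\|_{L^2(\Omega)}\le M\sqrt h\big\}.
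\]
By (a), $\omega_0(h)\to0$ as $h\to0$. The third term equals
\[
\frac1l\sum_{i=1}^l\iint_Q\big(g-g(\cdot-i\sigma)\big)v
\le M(\omega_f(h)+2\eps).
\]
With $\omega=\omega_0+M\omega_f$ we conclude that
$\|\tilde v-v\|^2\le2L(\omega(h)+2M\eps)$.

Finally, $\tilde v(\cdot-\sigma)-\tilde v=(v-v(\cdot+h))/l$, whence
$\|\tilde v(\cdot-s)-\tilde v\|\le2Ms/h$. The triangle inequality gives
\eqref{gamma}.
\end{proof}

\begin{lem}[Transfer to a common grid]\label{L:coarse}
For every $\delta>0$ there are a dyadic $\tau\le\delta$ and an $\eps\in(0,1]$
with the following property. For each $u\in\Sol_\eps$ there is a discrete
solution $U$, with step $\tau$ and some forcing $G$, such that
\[
\|G-f\|\le\delta,\qquad\|U-u\|_{L^1(Q)}\le\delta.
\]
\end{lem}

\begin{proof}
Let $h,\tau,\eps,u,\sigma$ be as in Lemma~\ref{L:equi}, and put $n=\tau/\sigma$.
On $Q$ define
\[
W=\frac1n\sum_{i=0}^{n-1}v(\cdot-i\sigma),\qquad
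F=\beta(W)+\eta=g+\beta(W)-\beta(v).
\]
By \eqref{gamma}, $\|F-f\|\le\eps+L\gamma$.

Let $J_m=((m-1)\tau,m\tau]$. For $\theta\in[0,\tau)$ put
$t_m=m\tau-\theta\in J_m$ and $U^m=\bar u(t_m)$, $0\le m\le T/\tau$. Then
$U^0=0$, and \eqref{incr} gives $U^m-U^{m-1}=\tau W(t_m)$. Thus, for $m\ge1$,
\[
\beta\Big(\frac{U^m-U^{m-1}}\tau\Big)+\eta(t_m)=F(t_m),\qquad
\eta(t_m)\in B_{p,q}(U^m).
\]
In other words, the $U^m$ define a discrete solution $U$ with step $\tau$, whose
forcing $G$ equals $F(t_m)$ on $J_m$. Averaging over $\theta$, we obtain
\begin{align*}
\frac1\tau\int_0^\tau\|G-f\|^2\dd\theta
&=\frac1\tau\sum_{m=1}^{T/\tau}\int_{J_m}\int_{J_m}
\|F(s)-f(t)\|_{L^2(\Omega)}^2\dd s\dd t\\
&\le2(\eps+L\gamma)^2+4\omega_f(\tau)^2.
\end{align*}
We fix a $\theta$ for which $\|G-f\|^2$ obeys this bound.

The function $U(t)$ is a convex combination of two values $u(s)$ with
$|s-t|\le2\tau$. So $\|U(t)-u(t)\|_{L^2(\Omega)}\le M\sqrt{2\tau}$ by \eqref{M}.
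It remains to choose first $h$, then $\tau$, and then $\eps$ small enough. These
choices do not depend on $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:regular}}

Put $\mathsf m(\eps)=\sup_{u\in\Sol_\eps}\iint_Qu$. Since $-q\le u\le p$, this
monotone function has a finite limit $\mathsf m_0$ as $\eps\to0$. We claim that
\begin{equation}\label{directed}
\limsup_{\eps\to0}\ \sup_{u,u'\in\Sol_\eps}\iint_Qu\vee u'\le\mathsf m_0.
\end{equation}
Given $\delta\in(0,1/2]$, take $\tau$ and $\eps$ from Lemma~\ref{L:coarse}. For
$u,u'\in\Sol_\eps$ that lemma gives discrete solutions $U,U'$ with the same step
$\tau$ and with forcing terms $G,G'$. Let $U''$ be a discrete solution with step
$\tau$ and forcing $G\vee G'$. As $\|G\vee G'-f\|\le2\delta$, we have
$U''\in\Sol_{2\delta}$. By Lemma~\ref{L:comp}, $U''\ge U\vee U'$. Therefore
\[
\iint_Qu\vee u'\le\iint_QU''+2\delta\le\mathsf m(2\delta)+2\delta,
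\]
and \eqref{directed} follows.

Choose $u_j\in\Sol_{1/j}$, with step $\sigma_j$ and forcing $g_j$, such that
$\iint_Qu_j\to\mathsf m_0$. By \eqref{directed},
\[
\iint_Q|u_i-u_j|=2\iint_Qu_i\vee u_j-\iint_Qu_i-\iint_Qu_j\to0
\quad\text{as }i,j\to\infty.
\]
Let $U[\dat]$ be the limit of $(u_j)$ in $L^1(Q)$. By \eqref{M}, $(\bar u_j)$ has
the same limit. Along a subsequence, $\bar u_j(t)\to U[\dat](t)$ for a.e.\ $t$
in $L^1(\Omega)$, hence in $L^2(\Omega)$. Since $g_j\to f$ in $L^2(Q)$,
conditions (H1)--(H3) hold for the potential $\psi$ and the energy $\E_{p,q}$,
with $\lambda=2$. We apply Proposition~\ref{P:ident} to this energy, with
$p_j=q_j=\infty$, and conclude that $U[\dat]$ is a strong solution of
\eqref{regular}.

Now let $\dat\preceq\dat'$. Let $u_j'$ be a discrete solution for
$(\beta',\E_{p',q'})$ with step $\sigma_j$ and forcing
$g_j'=g_j+P_{\sigma_j}(f'-f)\ge g_j$. Then $u_j\le u_j'$ by Lemma~\ref{L:comp}.
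As $g_j'\to f'$ in $L^2(Q)$, for each $\eps$ we have $u_j'\in\Sol_\eps(\dat')$
when $j$ is large. Let $(u_j'')$ be the sequence that defines $U[\dat']$. Then
\eqref{directed}, applied to $\dat'$, gives
\[
\iint_Q(u_j-u_j'')^+\le\iint_Qu_j'\vee u_j''-\iint_Qu_j''\to0.
\]
Hence $U[\dat]\le U[\dat']$.\qed

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

By Lemma~\ref{L:norm} we may assume (N).

\subsection{The compact case}

Assume (b). Let $f_j=P_{T/j}((f\wedge j)\vee(-j))$, and let $u_j$ be a discrete
solution with step $T/j$ and forcing $f_j$. Then $f_j\to f$ in $L^1(Q)$. By
Jensen's inequality, $\ph^*(\lambda f_j)\le P_{T/j}\ph^*(\lambda f)$, and the
right-hand side converges in $L^1(Q)$. So (H1)--(H3) hold with $\ph_j=\ph$, and
we may assume \eqref{weak}.

The uniform integrability of $(v_j)$ gives $\bar u_j(t)-u_j(t)\to0$ in
$L^1(\Omega)$. Hence $\bar u_j(t)\rightharpoonup u(t)$ in $L^1(\Omega)$ for
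every $t$. By \eqref{apriori}, \eqref{jensen} and (b), the functions
$\bar u_j(t)$ lie in a compact subset of $Y$, so they converge to $u(t)$ in $Y$.
Proposition~\ref{P:ident}, with $p_j=q_j=\infty$, completes the proof in this
case.

\subsection{The submodular case with obstacles}

From now on assume (c). Fix $p,q\in\N$ and put $f_{p,q}=(f\wedge p)\vee(-q)$.
We first solve
\begin{equation}\label{obstacle}
\alpha(x,u_t)+B_{p,q}(u)\ni f_{p,q},\qquad u(0)=0.
\end{equation}

Let $e_n(x,r)=\min_s(\ph(x,s)+\frac n2|r-s|^2)$ and $a_n=\partial_re_n$. We use
the standard properties of this Moreau-Yosida approximation
(see~\cite[Chapter~II]{Br}). The function $a_n(x,\cdot)$ is nondecreasing and
$n$-Lipschitz, and it vanishes at $0$. The modulus $|a_n(x,r)|$ is nondecreasing
in $n$. Also $e_n\le e_{n+1}\le\ph$ and $e_n^*(x,s)=\ph^*(x,s)+s^2/(2n)$. Define
\[
\beta_{m,n}(x,r)=\begin{cases}a_n(x,r)+r/m&\text{if }r\ge0,\\
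a_m(x,r)+r/n&\text{if }r\le0.\end{cases}
\]
This function is nonincreasing in $m$ and nondecreasing in $n$, and
$(\beta_{m,n},f_{p,q},p,q)$ is a regular datum. By Theorem~\ref{T:regular}, the
functions
\[
y_{m,n}=U[\beta_{m,n},f_{p,q},p,q]
\]
are nondecreasing in $m$, $p$ and $f$, and nonincreasing in $n$ and $q$. They
take values in $[-q,p]$. Therefore the iterated limit
\[
u_{p,q}=\lim_{n\to\infty}\lim_{m\to\infty}y_{m,n}
\]
exists in $L^1(Q)$. It is nondecreasing in $p$ and $f$, and nonincreasing in
$q$.

Choose $m(j)\ge j$ such that $y_{m(j),j}\to u_{p,q}$ in $L^1(Q)$. Along a
subsequence, $y_{m(j),j}(t)\to u_{p,q}(t)$ in $L^1(\Omega)$, hence in $Y$, for
a.e.\ $t$. The potential $\ph_j$ of $\beta_{m(j),j}$ satisfies
$e_j\le\ph_j\le\ph+r^2/(2j)$. Thus (H1) holds for $\ph$ and the energy
$\E_{p,q}$. Condition (H2) holds with $f_j=f_{p,q}$, because this function is
bounded. Condition (H3) follows from the energy identity for $y_{m(j),j}$. We
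apply Proposition~\ref{P:ident} to $\E_{p,q}$, with $p_j=q_j=\infty$, and
conclude that $u_{p,q}$ is a strong solution of \eqref{obstacle}.

\subsection{Removal of the obstacles}

We have $\ph^*(\lambda f_{p,q})\le\ph^*(\lambda f)$. By \eqref{apriori} and
\eqref{jensen}, there is a constant $C$ such that
\begin{equation}\label{unif}
\E(u_{p,q}(t))+\varrho(u_{p,q}(t)/T)\le C\quad\text{for all }p,q,t.
\end{equation}
Each $u_{p,q}$ is continuous with values in $L^1(\Omega)$, so the monotonicity
in $p$ and $q$ holds at every time. By \eqref{unif}, these functions are
bounded in $L^1(\Omega)$. Hence the monotone limits
\[
u_{\infty,q}(t)=\lim_{p\to\infty}u_{p,q}(t),\qquad
u(t)=\lim_{q\to\infty}u_{\infty,q}(t)
\]
exist a.e.\ in $\Omega$. By (a) and Fatou's lemma they also satisfy
\eqref{unif}, so they belong to $D(\E)$. The function $u$ is nondecreasing in
$f$.

On $D(\E)$ consider the bounded metric
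\begin{align*}
d(y,y')={}&\min\{1,\|y-y'\|_{L^1(\Omega)}\}\\
&+\sum_{i,k\ge1}2^{-i-k}
\min\big\{1,\|\Pi_k(w_i-y)-\Pi_k(w_i-y')\|_Y\big\}.
\end{align*}
If a monotone sequence $(y_l)$ in $D(\E)$ converges a.e.\ to $y\in D(\E)$, then
$d(y_l,y)\to0$. Indeed, $\Pi_k(w_i-y_l)$ lies between $\Pi_k(w_i-y_1)$ and
$\Pi_k(w_i-y)$. These two functions belong to $Y$ by \eqref{trunc}, so
Lemma~\ref{L:spaces}(ii) applies. We may therefore choose $p(j)\ge j$ with
\[
\int_0^Td\big(u_{p(j),j}(t),u_{\infty,j}(t)\big)\dd t\le2^{-j}.
\]
Then $u_j:=u_{p(j),j}$ satisfies $d(u_j(t),u(t))\to0$ for a.e.\ $t$.

Conditions (H1)--(H3) hold for $u_j$ and $\E$, with $\ph_j=\ph$ and
$f_j=f_{p(j),j}$. The convergence in $d$ identifies the weak limit of $u_j(t)$
with $u(t)$ for a.e.\ $t$, and it gives \eqref{strong} with $\bar u_j=u_j$.
Proposition~\ref{P:ident}, with $p_j=p(j)$ and $q_j=j$, shows that $u$ agrees
a.e.\ in $Q$ with a strong solution of \eqref{eqn}. We take this solution as
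$u[f]$.\qed

\section{Optimality of the assumptions}\label{S:sharp}

Without doubling conditions, Theorem~\ref{T:main} asks for compactness in $Y$
instead of $V$, for \eqref{trunc} in addition to submodularity, and for
$\lambda>1$ in \eqref{hpf}. None of these requirements can be dropped. We say
that $\ph$ satisfies \emph{$\Delta_2$ at infinity} if $\ph(2r)\le K\ph(r)$ for
some $K$ and all large $r$.

\begin{thm}\label{T:sharp}
Let $\Omega\subset\R^N$ be a nonempty bounded open set with Lebesgue measure,
let $\ph=\ph(r)$ be an even potential, and let $u_0=0$.
\begin{enumerate}
\item[(i)] Suppose that $\ph$ fails $\Delta_2$ at infinity. Then there are a
constant $f$ and a submodular energy satisfying {\rm(a)}, whose domain is a line
in $L^\ph(\Omega)$, for which there is no strong solution.
\item[(ii)] Suppose that $\ph^*$ fails $\Delta_2$ at infinity. Then there are an
$f$ with $\ph^*(f)\in L^1(Q)$ and an energy satisfying {\rm(a)}, {\rm(b)} and
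{\rm(c)}, for which there is no strong solution.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For each $\eps>0$ the quotient $\ph((1+\eps)r)/(r\alpha_+(r))$ is unbounded
as $r\to\infty$. Otherwise we would have
\[
\ph((1+\eps)r)\le Cr\alpha_+(r)\le\frac{2C}\eps\,\ph((1+\eps/2)r)
\]
for large $r$, and iteration would give $\Delta_2$ at infinity. Choose $r_n>0$
with $r_n\alpha_+(r_n)\ge1$ and $\ph((1+1/n)r_n)\ge2^nr_n\alpha_+(r_n)$. Choose
disjoint sets $A_n\subset\Omega$ with
$|A_n|=2^{-n}|\Omega|/(r_n\alpha_+(r_n))$. Then $g=\sum_{n\ge1}r_n\chi_{A_n}$
satisfies
\[
\varrho(g)\le\io g\,\alpha_+(g)=|\Omega|,\qquad
\varrho(cg)=\infty\quad\text{for }|c|>1.
\]
Let $\E=0$ on the line $\R g$ and $\E=\infty$ elsewhere. This energy satisfies
(a), and it is submodular because $g\ge0$.

A strong solution has the form $u(t)=c(t)g$. Since $\ph(u_t)\in L^1(Q)$, we have
$|c'|\le1$ a.e., and hence $|\xi|\le\alpha_+(g)$. Taking $z=\pm g$ in
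\eqref{subd} gives $f\io g=\io\xi(t)g\le|\Omega|$. This is impossible if the
constant $f$ is large.

(ii) Let $\E=0$ on the constant functions and $\E=\infty$ elsewhere. Let $\zeta$
be the left derivative of $\ph^*$. The quotient $s\zeta(s)/\ph^*(s)$ is unbounded
as $s\to\infty$, for otherwise integration of $\zeta/\ph^*$ over $[s,2s]$ would
give $\Delta_2$ at infinity. Since $\ph(\zeta(s))=s\zeta(s)-\ph^*(s)$, there are
$s_n>0$ with $\ph^*(s_n)\ge1$ and $\ph(\zeta(s_n))\ge2^n\ph^*(s_n)$. Take
disjoint intervals $I_n\subset(0,T)$ of length $2^{-n}T/\ph^*(s_n)$, and put
$f(t)=\sum_ns_n\chi_{I_n}(t)$. Then $\ph^*(f)\in L^1(Q)$.

A strong solution has the form $u(t)=c(t)$. By \eqref{subd}, $f(t)$ is the mean
value of $\xi(t)$, so it lies in the interval $\alpha(c'(t))$. Thus
$c'\ge\zeta(s_n)\ge0$ a.e.\ in $I_n$, and $\iint_Q\ph(u_t)=\infty$. This is a
contradiction.
\end{proof}

\begin{rem}
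For $\Omega$ and $\ph$ as in Theorem~\ref{T:sharp}, we obtain two
characterizations by combining it with Theorem~\ref{T:main}.
\begin{enumerate}
\item[(i)] Strong solutions exist for all submodular energies satisfying (a),
all $u_0\in D(\E)$ and all $f$ satisfying \eqref{hpf} if and only if $\ph$
satisfies $\Delta_2$ at infinity.
\item[(ii)] Strong solutions exist for all the energies admitted in~\cite{AS},
all $u_0\in D(\E)$ and all $f\in L^{\ph^*}(Q)$ if and only if both $\ph$ and
$\ph^*$ satisfy $\Delta_2$ at infinity.
\end{enumerate}
Superlinearity is necessary as well. For the energy used in part (ii) of the
proof, a constant $f$ outside the range of $\alpha$ admits no solution.
\end{rem}

\section{Applications}\label{S:appl}

Let $\F:L^0(\Omega)\to[0,\infty]$ be convex and lower semicontinuous under
a.e.\ convergence. Suppose that
\begin{equation}\label{contr}
\F\big(u+\Pi(w-u)\big)+\F\big(w-\Pi(w-u)\big)\le\F(u)+\F(w)
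\end{equation}
for all $u,w$, both for $\Pi(r)=r^+$ and for $\Pi(r)=(r\wedge k)\vee(-k)$,
$k\in\N$. The first choice is submodularity. Of the potential we ask only that
\begin{equation}\label{bddY}
(z\wedge k)\vee(-k)\in Y\quad\text{for all }z\in V,\ k\in\N.
\end{equation}
This holds if $\ph(\cdot,r)\in L^1(\Omega)$ for all $r$, and also if $V=Y$. It
holds on every $\Omega$ for $\ph(r)=\cosh r-1$, since then
$V\subset L^2(\Omega)$ and $L^2(\Omega)\cap L^\infty(\Omega)\subset Y$. No
relation between $\ph$ and $\F$ is imposed.

\begin{thm}[Nonlinear Dirichlet forms]\label{T:appl}
Let $\F$ and $\ph$ be as above. Let $\F(u_0)<\infty$ and let $f$ satisfy
\eqref{hpf}. Then there is a pair $(u,\xi)$ satisfying {\rm(i)}, {\rm(ii)} and
{\rm(iv)} of Definition~{\rm\ref{D:sol}} with $\F$ in place of $\E$, such that
for a.e.\ $t$
\begin{equation}\label{vi}
\F(u(t)+z)\ge\F(u(t))+\io(f(t)-\xi(t))z\quad\text{for all }z\in Y.
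\end{equation}
\end{thm}

\begin{proof}
Put $\E(w)=\F(u_0+w)$ for $w\in V$ and $\E(w)=\infty$ otherwise. This functional
satisfies (a). It satisfies (c) with $\kappa\equiv1$, by \eqref{contr},
\eqref{bddY} and the inequality $|w-u|\wedge k\le|w|\wedge k+|u|\wedge k$. Apply
Theorem~\ref{T:main} with initial value $0$, add $u_0$ to the solution, and use
$V+Y\subset V$.
\end{proof}

\subsection{The $m(x)$-Laplacian}

Let $\Omega\subset\R^N$ be bounded and open and $\mathcal W=W_0^{1,1}(\Omega)$,
or let $\Omega=\R^N$ and $\mathcal W=W^{1,1}_{\rm loc}(\R^N)$. Let $m$ be
measurable with $1<m^-\le m(x)\le m^+<\infty$. Put
\[
\F(u)=\io\frac{|\nabla u|^{m(x)}}{m(x)}\dd x\quad\text{for }u\in\mathcal W,
\qquad\F(u)=\infty\quad\text{otherwise}.
\]
A sequence of bounded energy has gradients bounded in $L^{m^-}$ on bounded sets.
If it converges a.e., then by the Sobolev-Poincar\'e inequality it converges
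weakly in $W_0^{1,1}(\Omega)$, respectively in $W^{1,1}$ of every ball. So $\F$
is lower semicontinuous. Condition \eqref{contr} holds because, at a.e.\ point,
the two gradients on its left-hand side are $\nabla u$ and $\nabla w$ in some
order.

If $C_c^\infty(\Omega)\subset Y$, then \eqref{vi} implies that for a.e.\ $t$
\[
\xi-\operatorname{div}\big(|\nabla u|^{m(x)-2}\nabla u\big)=f
\quad\text{in }\mathcal D'(\Omega),\qquad\xi\in\alpha(x,u_t).
\]
The corresponding result of~\cite{AS} requires a bounded domain, both doubling
conditions, logarithmic H\"older continuity of $m$, and growth of $\ph$ strictly
below the Sobolev exponent of $m(x)$. None of these is needed here. For related
results on local equations with general Orlicz growth, see~\cite{Ruf}. As an
example, $|u_t|^{p-2}u_t-\Delta_mu=f$ in $\R^N\times(0,T)$ is solvable, with the
energy identity, for all $p,m\in(1,\infty)$, all $f\in L^{p'}(Q)$ and all $u_0$
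with $\nabla u_0\in L^m(\R^N)$.

\subsection{Nonlocal operators}

Let $H\ge0$ and $G\ge0$ be Carath\'eodory functions, convex in their last
variable, and put
\[
\F(u)=\iint_{\Omega\times\Omega}H\big(x,y,u(x)-u(y)\big)\dd\mu(x)\dd\mu(y)
+\io G(x,u)\dd\mu.
\]
Lower semicontinuity follows from Fatou's lemma. A convex function $h$ satisfies
$h(a+s)+h(b-s)\le h(a)+h(b)$ whenever $s$ lies between $0$ and $b-a$. Each $\Pi$
in \eqref{contr} is nondecreasing and $1$-Lipschitz with $\Pi(0)=0$. Thus, for
$z=w-u$, the number $\Pi(z(x))-\Pi(z(y))$ lies between $0$ and $z(x)-z(y)$, and
$\Pi(z(x))$ lies between $0$ and $z(x)$. This proves \eqref{contr}.

Theorem~\ref{T:appl} therefore covers the fractional Laplacian and the
fractional $m$-Laplacian on any open set, the exterior Dirichlet condition being
encoded in $G$. It covers nonlinear diffusions on countable weighted graphs. It
also covers
\[
\alpha(x,u_t)+\io J(x,y)\,|u(x)-u(y)|^{m-2}\big(u(x)-u(y)\big)\dd y\ni f,
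\]
understood in the sense of \eqref{vi}, for $m>1$ and any symmetric kernel
$0\le J\in L^1(\Omega\times\Omega)$. In this last example $\F$ is bounded on the
unit ball of $L^\infty(\Omega)$, so its sublevels are not compact even with
respect to local convergence in measure.

\begin{thebibliography}{99}

\bibitem{AS14} G.~Akagi and G.~Schimperna, \emph{Subdifferential calculus and
doubly nonlinear evolutions in $L^p$-spaces with variable exponents},
J. Funct. Anal. \textbf{267} (2014), 173--213.

\bibitem{AS} G.~Akagi and G.~Schimperna, \emph{On a class of doubly nonlinear
evolution equations in Musielak-Orlicz spaces}, arXiv:2305.08425.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, Basel,
2005.

\bibitem{AW} K.~Ammar and P.~Wittbold, \emph{Existence of renormalized solutions
of degenerate elliptic-parabolic problems}, Proc. Roy. Soc. Edinburgh Sect. A
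\textbf{133} (2003), 477--496.

\bibitem{Arai} T.~Arai, \emph{On the existence of the solution for
$\partial\varphi(u'(t))+\partial\psi(u(t))\ni f(t)$}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{26} (1979), 75--96.

\bibitem{B75} V.~Barbu, \emph{Existence theorems for a class of two point
boundary problems}, J. Differential Equations \textbf{17} (1975), 236--257.

\bibitem{Bar} L.~Barth\'elemy, \emph{Invariance d'un convexe ferm\'e par un
semi-groupe associ\'e \`a une forme non-lin\'eaire}, Abstr. Appl. Anal.
\textbf{1} (1996), 237--262.

\bibitem{BC} Ph.~B\'enilan and M.~G.~Crandall, \emph{Completely accretive
operators}, in: Semigroup Theory and Evolution Equations (Delft, 1989), Dekker,
New York, 1991, 41--75.

\bibitem{BM} L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of
the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal.
\textbf{19} (1992), 581--597.

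\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CG} F.~Cipriani and G.~Grillo, \emph{Nonlinear Markov semigroups,
nonlinear Dirichlet forms and applications to minimal surfaces}, J. Reine Angew.
Math. \textbf{562} (2003), 201--235.

\bibitem{Colli} P.~Colli, \emph{On some doubly nonlinear evolution equations in
Banach spaces}, Japan J. Indust. Appl. Math. \textbf{9} (1992), 181--203.

\bibitem{CV} P.~Colli and A.~Visintin, \emph{On a class of doubly nonlinear
evolution equations}, Comm. Partial Differential Equations \textbf{15} (1990),
737--756.

\bibitem{DHHR} L.~Diening, P.~Harjulehto, P.~H\"ast\"o and
M.~R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable
Exponents}, Lecture Notes in Math. 2017, Springer, Heidelberg, 2011.

\bibitem{Lem} R.~Lemmert, \emph{Existenzs\"atze f\"ur gew\"ohnliche
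Differentialgleichungen in geordneten Banachr\"aumen}, Funkcial. Ekvac.
\textbf{32} (1989), 243--249.

\bibitem{Mel} S.~Melchionna, \emph{A variational approach to symmetry,
monotonicity, and comparison for doubly-nonlinear equations}, arXiv:1611.01997.

\bibitem{MRS} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{Nonsmooth analysis of
doubly nonlinear evolution equations}, Calc. Var. Partial Differential Equations
\textbf{46} (2013), 253--310.

\bibitem{PRS} A.~Pinzi, F.~Riva and G.~Savar\'e, \emph{A direct method for
doubly nonlinear equations via convexification in spaces of measures and
duality}, arXiv:2602.09808.

\bibitem{Ruf} T.~Ruf, \emph{Orlicz-type Function Spaces and Generalized Gradient
Flows with Degenerate Dissipation Potentials in Non-Reflexive Banach Spaces:
Theory and Application}, Dissertation, Universit\"at Augsburg, arXiv:2401.17440.

\end{thebibliography}

\end{document}
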